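\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of the tight arithmetic triangle removal lemma\\ in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$ and write $N=p^n$. Answering a question of Green, Fox and Lov\'asz proved that if $X,Y,Z\subset\F_p^n$ span fewer than $(\epsilon/3)^{C_p}N^2$ solutions of $x+y+z=0$, then all of these solutions can be destroyed by deleting $\epsilon N$ elements. Here $C_p$ is an explicit constant, which they showed to be optimal.

We give a short proof of this theorem, with the same constants. The main observation is that if a Cartesian power of the given configuration is restricted to one orbit of the symmetric group, then every point lies in exactly the same number of solutions. This makes the iterative deletion of points of high degree in the original proof unnecessary. What is left is a union bound over a random subspace, followed by the bound on multicolored sum-free sets.
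\end{abstract}

\section{Introduction}

Throughout, $p$ is a fixed prime and $N=p^n$. Given $X,Y,Z\subset\F_p^n$, we call $(x,y,z)\in X\times Y\times Z$ a \emph{triangle} if $x+y+z=0$. Green's arithmetic triangle removal lemma \cite{Green} says that three sets with few triangles are close to three sets with none. More precisely, for each $\epsilon>0$ there is a $\delta>0$, independent of $n$, such that whenever there are fewer than $\delta N^2$ triangles, they can all be destroyed by deleting at most $\epsilon N$ elements. We write $\delta(\epsilon,p)$ for the supremum of such $\delta$.

Green's proof uses a regularity lemma and gives a tower-type bound on $1/\delta$, and he asked whether the truth is polynomial in $1/\epsilon$. Kr\'al', Serra, and Vena \cite{KSV} derived the lemma from its counterpart for graphs, so that Fox's bound for graphs \cite{Fox} reduces the height of the tower to $O(\log(1/\epsilon))$. The question was settled by Fox and Lov\'asz \cite{FL}, who also found the correct exponent. Define $c_p\in(0,1)$ and $C_p$ by
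\begin{equation}\label{cp}
p^{1-c_p}=\inf_{0<t<1}t^{-(p-1)/3}\left(1+t+\cdots+t^{p-1}\right),\qquad C_p=1+\frac1{c_p}.
\end{equation}
For example, $C_2\approx13.239$ and $C_3\approx13.901$.

\begin{theorem}[Fox and Lov\'asz]\label{main}
Let $0<\epsilon<1$ and $X,Y,Z\subset\F_p^n$. If $X\times Y\times Z$ contains fewer than $(\epsilon/3)^{C_p}N^2$ triangles, then it can be made triangle-free by deleting at most $\epsilon N$ elements in total. Moreover, the exponent is optimal: $\delta(\epsilon,p)\le\epsilon^{C_p-o(1)}$ as $\epsilon\to0$.
\end{theorem}

In this paper we give a simpler proof of Theorem \ref{main}. It has the same input as the original one. Call a collection of triples $\{(x_i,y_i,z_i)\}_{i=1}^m$ in $\F_p^n$ \emph{multicolored sum-free} if $x_i+y_j+z_k=0$ exactly when $i=j=k$.

\begin{theorem}\label{sumfree}
Let $m_n$ be the largest size of a multicolored sum-free collection in $\F_p^n$.
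\begin{enumerate}
\item[(a)] For every $n\ge0$, we have $m_n\le3p^{(1-c_p)n}$.
\item[(b)] As $n\to\infty$, we have $m_n\ge p^{(1-c_p)n-o(n)}$.
\end{enumerate}
\end{theorem}

Part (a) is due to Blasiak, Church, Cohn, Grochow, Naslund, Sawin, and Umans \cite{BCCGNSU}, and independently to Alon, following the work of Croot, Lev, and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG}. We recall its short proof in the appendix, so the first assertion of Theorem \ref{main} is proved here from first principles. Part (b) is the construction of Kleinberg, Sawin, and Speyer \cite[Theorem 2]{KSS}, which relies on a theorem of Pebody \cite{Pebody} (see also Norin \cite{Norin}). The case $p=2$ was obtained earlier by Fu and Kleinberg \cite{FK}. As in \cite{FL}, we quote part (b) and use it only to show that the exponent is optimal.

The argument of Fox and Lov\'asz has four stages. They add two coordinates to make the points pairwise linearly independent. They then repeatedly delete points lying in too many triangles, with a threshold that changes along the way, and bound the number of deletions by a sum over dyadic scales. Next they intersect the sets with a random subspace and apply the sum-free bound. Finally, they take Cartesian powers to remove the logarithmic loss caused by the deletions. This argument was adapted to cyclic groups by Aaronson \cite{Aaronson} and to graphs by Fox and Zhao \cite{FZ}, and the deletion process and the power trick both reappear in the work of Fox, Lov\'asz, and Sauermann \cite{FLS} on longer cycles.

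Our proof does without the first two stages. We take the power at the start and keep a single orbit under permutations of the factors. This costs a factor that is only polynomial in the number of factors, and it makes all degrees equal, so nothing has to be deleted. We also use all cosets of the random subspace at once. As a result, no conditional probabilities arise, and linear dependences among the points do no harm.

The random subspace, the notion of a good triangle, and the use of powers to remove error terms are all taken from \cite{FL}, where the last of these is credited to \cite{KSS}. Restricting a power to one orbit, or type class, and then hashing is familiar from the work of Coppersmith and Winograd \cite{CW} and Strassen \cite{Strassen} on matrix multiplication. Kleinberg, Sawin, and Speyer \cite{KSS} use the resulting equality of degrees to construct their sum-free sets. Our contribution is to notice that this device, applied to an arbitrary family of disjoint triangles, also proves the removal lemma.

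Section \ref{lower} proves the lower bound on $\delta(\epsilon,p)$, and Section \ref{upper} the matching upper bound. Section \ref{remarks} contains a few remarks. From now on we write $c=c_p$.

\section{Proof of the lower bound}\label{lower}

Two triangles \emph{meet} if they agree in at least one of the three positions, and they are \emph{disjoint} otherwise. The \emph{degree} of $x\in X$ is the number of triangles in $X\times Y\times Z$ with first entry $x$. Degrees of elements of $Y$ and $Z$ are defined in the same way, using the second and third entries. The three sets are allowed to overlap. As in \cite{FL}, the removal lemma follows from a counting statement.

\begin{theorem}\label{count}
Let $\{(x_i,y_i,z_i)\}_{i=1}^m$ be pairwise disjoint triangles in $\F_p^n$, and put $X=\{x_i\}_{i=1}^m$, $Y=\{y_i\}_{i=1}^m$, $Z=\{z_i\}_{i=1}^m$. Then the number $T$ of triangles in $X\times Y\times Z$ satisfies
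\[
T\ge(m/N)^{C_p}N^2.
\]
\end{theorem}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}, assuming Theorem \ref{count}]
Take a maximal family of pairwise disjoint triangles in $X\times Y\times Z$, and let $m$ be its size. Theorem \ref{count} gives $(m/N)^{C_p}<(\epsilon/3)^{C_p}$, so $3m<\epsilon N$. By maximality, every triangle meets a member of the family. Deleting the $3m$ entries of these members therefore destroys all triangles.
\end{proof}

We need one lemma, which is a version of \cite[Lemma 5]{FL} without its independence hypotheses. Let $K=6(6p)^{1+c}$. All that matters about $K$ is that it depends only on $p$.

\begin{lemma}\label{degree}
Let $n\ge1$ and $D\ge1$. If every element of $X,Y,Z\subset\F_p^n$ has degree at most $D$, then the number $T$ of triangles in $X\times Y\times Z$ satisfies
\[
T\le KD^{1+c}N^{1-c}.
\]
\end{lemma}

\begin{proof}
Choose $d\in\{0,\dots,n-1\}$ with
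\[
\frac{p^d-1}{N-1}\le\frac1{6D}<\frac{p^{d+1}-1}{N-1}.
\]
The last fraction is at most $p^{d+1}/N$, so $N/p^d\le6pD$. Let $U$ be a uniformly random $d$-dimensional subspace of $\F_p^n$. Any given nonzero vector lies in $U$ with probability $(p^d-1)/(N-1)\le1/(6D)$.

Sort the triangles $(x,y,z)$ of $X\times Y\times Z$ into classes according to the triple of cosets $(x+U,y+U,z+U)$. The first two cosets determine the third, so there are at most $(N/p^d)^2$ classes. Call a triangle \emph{good} if it meets no other triangle of its class. A given triangle meets at most $3D$ others. Each of them differs from it by a nonzero vector in some position, and so falls in its class with probability at most $1/(6D)$. Thus every triangle is good with probability at least $1/2$, and we may fix $U$ so that at least $T/2$ triangles are good.

The good triangles $(x_i,y_i,z_i)$ of any one class form a multicolored sum-free collection. Indeed, if $x_i+y_j+z_k=0$, then $(x_i,y_j,z_k)$ is a triangle of the same class which meets the $i$th, $j$th, and $k$th good triangles. It must then equal all three, so $i=j=k$. Subtracting one fixed triangle of the class from each member moves the collection into $U\cong\F_p^d$ without changing any sum $x_i+y_j+z_k$. By Theorem \ref{sumfree}(a), each class therefore has at most $3p^{(1-c)d}$ good triangles, and
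\[
\frac T2\le\Big(\frac N{p^d}\Big)^2\cdot3p^{(1-c)d}=3\Big(\frac N{p^d}\Big)^{1+c}N^{1-c}\le3(6pD)^{1+c}N^{1-c}.\qedhere
\]
\end{proof}

If all degrees in Theorem \ref{count} were equal, then the lemma with $D=T/m$ would prove it up to a constant factor. We now make the degrees equal and remove the constant in a single step.

\begin{proof}[Proof of Theorem \ref{count}]
We may assume that $m,n\ge1$. Let $k$ be a positive integer. The symmetric group $S_k$ acts on the words $w\in\{1,\dots,m\}^k$ by permuting positions. An orbit is determined by the number of occurrences of each letter, so there are at most $(k+1)^m$ orbits. Hence some orbit $W$ has size
\[
|W|\ge m^k/(k+1)^m.
\]
Write $x_w=(x_{w_1},\dots,x_{w_k})\in(\F_p^n)^k$ and $X'=\{x_w:w\in W\}$, and define $y_w$, $z_w$, $Y'$, $Z'$ likewise. The given triangles are disjoint, so $|X'|=|Y'|=|Z'|=|W|$. Let $T'$ be the number of triangles in $X'\times Y'\times Z'$. Each $(x_w,y_w,z_w)$ with $w\in W$ is such a triangle, and every such triangle consists of $k$ triangles of $X\times Y\times Z$, one in each factor. Thus $|W|\le T'\le T^k$.

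Permuting the $k$ factors of $(\F_p^n)^k$ takes triangles to triangles. This action preserves each of $X'$, $Y'$, $Z'$ and is transitive on each of them. So the degree is constant on each of the three sets, and it must equal $T'/|W|\ge1$. Lemma \ref{degree}, applied in $\F_p^{nk}$, gives $T'\le K(T'/|W|)^{1+c}N^{k(1-c)}$. Rearranging,
\[
\left(\frac{m^k}{(k+1)^m}\right)^{1+c}\le|W|^{1+c}\le K(T')^cN^{k(1-c)}\le K\left(T^cN^{1-c}\right)^k.
\]
Take $k$th roots and let $k\to\infty$, keeping $m$, $n$, and $T$ fixed. We obtain $m^{1+c}\le T^cN^{1-c}$, that is, $(m/N)^{1+c}\le(T/N^2)^c$. Since $C_p=(1+c)/c$, this is the desired inequality.
\end{proof}

\section{Proof of the upper bound}\label{upper}

It remains to show that $\delta(\epsilon,p)\le\epsilon^{C_p-o(1)}$. We use the same example as \cite{FL}, a blow-up of a sum-free collection, which goes back to Bhattacharyya and Xie \cite{BX}.

Put $\alpha_r=m_r/p^r$. By Theorem \ref{sumfree}, $\alpha_r=p^{-(c+o(1))r}$ as $r\to\infty$. For $0<\epsilon<1/3$, let $r$ be the largest integer with $\alpha_r>3\epsilon$, which exists because $\alpha_0=1$ and $\alpha_r\to0$. As $\epsilon\to0$ we have $r\to\infty$, and $\alpha_{r+1}\le3\epsilon<\alpha_r$ gives $\epsilon=p^{-(c+o(1))r}$.

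Take a multicolored sum-free collection $\{(x_i,y_i,z_i)\}_{i=1}^{m_r}$ in $\F_p^r$. For any $l\ge0$, let $n=r+l$ and
\[
X=\{x_i\}_i\times\F_p^l,\qquad Y=\{y_i\}_i\times\F_p^l,\qquad Z=\{z_i\}_i\times\F_p^l.
\]
Every element has degree $p^l$, and the number of triangles is $m_rp^{2l}=\alpha_rNp^l$. Even if we delete $\epsilon N$ elements from each of the three sets, we destroy at most $3\epsilon Np^l<\alpha_rNp^l$ triangles, so some triangle survives. Therefore
\[
\delta(\epsilon,p)\le\frac{m_rp^{2l}}{N^2}=\alpha_rp^{-r}=p^{-(1+c+o(1))r}=\epsilon^{C_p-o(1)}.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Concluding remarks}\label{remarks}

The proof of Theorem \ref{count} uses very little about Lemma \ref{degree}. It needs only that the bound is a constant times a product of powers of $D$ and $N$, and that the bound holds in every Cartesian power of the ambient group. The second requirement fails for cyclic groups, whose powers are not cyclic, so our argument does not directly replace the one in \cite{Aaronson}.

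Fox, Lov\'asz, and Sauermann \cite{FLS} proved a polynomial removal lemma for equations $x_1+\cdots+x_k=0$ with $k\ge4$ and asked for the optimal exponent. Passing to an orbit equalizes degrees in that setting too. However, two solutions may then agree in more than one position, and the degrees alone no longer make the union bound in Lemma \ref{degree} efficient. We make no progress on their question here.

\appendix
\section{Proof of Theorem \ref{sumfree}(a)}

This is the argument of \cite{BCCGNSU}, in Tao's formulation \cite{Tao}. Let $S$ be the set of $a\in\{0,\dots,p-1\}^n$ whose coordinate sum $|a|$ is at most $(p-1)n/3$. For $0<t<1$,
\[
|S|\le\sum_{a\in\{0,\dots,p-1\}^n}t^{|a|-(p-1)n/3}=\left(t^{-(p-1)/3}(1+t+\cdots+t^{p-1})\right)^n,
\]
so $|S|\le p^{(1-c)n}$ by \eqref{cp}.

The indicator function of $x+y+z=0$ is the polynomial $\prod_{s=1}^n\big(1-(x(s)+y(s)+z(s))^{p-1}\big)$. It has total degree $(p-1)n$ and degree $p-1$ in each variable. Hence in each of its monomials the exponent vector of at least one of $x$, $y$, $z$ lies in $S$. For a multicolored sum-free collection $\{(x_i,y_i,z_i)\}_{i=1}^m$, grouping the monomials accordingly gives $\F_p$-valued functions $f_a,g_a,h_a$ with
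\[
\mathbf 1_{i=j=k}=\sum_{a\in S}\Big(x_i^a\,f_a(j,k)+y_j^a\,g_a(i,k)+z_k^a\,h_a(i,j)\Big).
\]
The vectors $v\in\F_p^m$ with $\sum_kv_kz_k^a=0$ for all $a\in S$ form a space of dimension at least $m-|S|$. Summing a basis in reduced echelon form, we find such a $v$ with at least $m-|S|$ nonzero entries. Multiply the identity above by $v_k$ and sum over $k$. The left side becomes the diagonal matrix with diagonal $v$, and the right side becomes a sum of $2|S|$ matrices of rank at most one. Thus $m-|S|\le2|S|$, and $m\le3p^{(1-c)n}$.\qed

\end{document}
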